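\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}

\title[Graphs that do not split]{Distance-regular graphs that do not split in commutative association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng, Yang and Wang determined the commutative weakly distance-regular digraphs whose underlying graphs are Johnson graphs or folded Johnson graphs. We show that the obstruction behind their theorem does not depend on weak distance-regularity, and that it extends to Grassmann graphs. If the Johnson graph $J(n,e)$, with $e\ge3$, $n>2e$ and $n\ne7$, is a union of relations of any commutative association scheme, then it is a single relation. The same holds for the Grassmann graphs $J_q(n,e)$ of every diameter $e\ge2$, once $n$ is large in terms of $q$. For $e\geq5$, the graph $J(2e,e)$ and its folded graph split in essentially one way, and both parts are symmetric. We also show that normal orientations of Johnson graphs come from Steiner triple systems.
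\end{abstract}

\maketitle

\section{Introduction}

Digraphs in this paper are finite and have no loops or repeated arcs. A \emph{graph} is a digraph whose arc set is symmetric. Adding to a digraph the reverse of each of its arcs gives its \emph{underlying graph}. An \emph{orientation} of a graph keeps exactly one arc from each pair of opposite arcs. For a connected graph $\Sigma$, let $\Sigma_i$ be the set of ordered pairs of vertices at distance $i$. Thus $\Sigma_1$ is the arc set.

Let $\Gamma$ be a strongly connected digraph with distance function $\partial$, and put
\[
\Gamma_{a,b}=\{(x,y)\mid \partial(x,y)=a,\ \partial(y,x)=b\}.
\]
Following Wang and Suzuki \cite{WS}, we call $\Gamma$ \emph{weakly distance-regular} if the nonempty sets $\Gamma_{a,b}$ form a non-symmetric association scheme, and \emph{commutative} if this scheme is commutative.

Wang and Suzuki asked which orientations of distance-regular graphs are weakly distance-regular. Yang, Zeng and Wang \cite{I} studied the commutative case for Hamming graphs, folded cubes and Doob graphs, allowing opposite arcs. In \cite{II} they proved that only two commutative examples lie over Johnson or folded Johnson graphs of diameter at least two. Both lie over $J(4,2)$.

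Any such digraph splits its underlying graph into several relations of a commutative scheme. So there is a more basic question: can the graph be split in a commutative scheme at all? This asks about the fission schemes, in the sense of \cite{BS}, of a $P$-polynomial scheme, with no condition on their number of classes or on directed distances. We answer it for almost all Johnson and Grassmann graphs under a hypothesis weaker than commutativity.

Say that a graph $\Sigma$ is \emph{central} in an association scheme $\mathfrak X$ on its vertex set if $\Sigma_1$ is a union of relations and the adjacency matrix of $\Sigma$ commutes with all adjacency matrices of $\mathfrak X$. In a commutative scheme, every graph that is a union of relations is central.

\begin{thm}\label{main}
Let $\Sigma$ be central in an association scheme $\mathfrak X$.
\begin{enumerate}
\item If $\Sigma=J(n,e)$ with $e\ge3$, $n>2e$ and $n\ne7$, then $\Sigma_1$ is a single relation of $\mathfrak X$.
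\item If $\Sigma=J(2e,e)$ or $\bar J(2e,e)$ with $e\ge5$, then $\Sigma_1$ is a single relation or the union of two symmetric relations. In the second case there is a point $p$ such that one of the two consists of the arcs that exchange $p$ with another point.
\item For each prime power $q$ there is an integer $n_0(q)$ such that, if $\Sigma=J_q(n,e)$ with $n\ge2e\ge4$ and $n\ge n_0(q)$, then $\Sigma_1$ is a single relation.
\item If $\Sigma$ is distance-regular with $c_2=1$, valency at least $3$ and diameter at least $2$, then $\Sigma_1$ is a single relation.
\end{enumerate}
\end{thm}

Part (iv) is elementary. We include it because it covers the Odd graphs, doubled Odd graphs and doubled Grassmann graphs.

\begin{remark}
The splitting in (ii) does occur. For $\bar J(2e,e)$ it is given by the Johnson scheme $J(2e-1,e-1)$. For $J(2e,e)$ it is given by the direct product of that scheme with the scheme on two points.

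Centrality cannot be dropped. For $d\ge3$, the group ${\rm AGL}(d,2)$ is transitive on $3$-subsets of $\F_2^d$ but not on $4$-subsets, so its orbital scheme splits $J(2^d,3)$. The examples in \cite{I,II} show that Hamming graphs and $J(4,2)$ can be split in commutative schemes.
\end{remark}

For the question of Wang and Suzuki we obtain the following.

\begin{thm}\label{wdr}
\begin{enumerate}
\item None of the graphs in Theorem \ref{main} is the underlying graph of a commutative weakly distance-regular digraph.
\item For every prime power $q$ and all $n\ge2e\ge4$, no orientation of $J_q(n,e)$ is a commutative weakly distance-regular digraph.
\end{enumerate}
\end{thm}

An orientation is \emph{normal} if its adjacency matrix commutes with its transpose. An orientation that is a union of relations of a commutative scheme is normal. Johnson graphs often meet this weaker condition.

\begin{thm}\label{normal}
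Let $e\ge3$, $n\ge2e$ and $n\ge e+5$. Then $J(n,e)$ has a normal orientation if and only if $n\equiv1,3\pmod 6$ or $n=2e+1$.
\end{thm}

The proof shows that every normal orientation comes from a Steiner triple system on $n$ or $n-2$ points.

Theorem \ref{main} is in the spirit of the theorems of Livingstone and Wagner \cite{LW} and Kantor \cite{K1} on groups transitive on subsets, and of Cameron and Kantor \cite{CK} on collineation groups. Here no group is assumed. Fission schemes of $J(n,2)$ in which the second relation splits were constructed by de Caen and van Dam \cite{dCvD}. The first step of Lemma \ref{blocks} is the known description of Boolean functions of degree one on a Johnson graph; see \cite{Me}. Ramsey theory was applied to such functions on Grassmann graphs by Ihringer \cite{Ih}. We use the Hales--Jewett theorem, so our $n_0(q)$ is very large.

We do not settle the question of Wang and Suzuki for arbitrary distance-regular graphs. Theorem \ref{main} also omits $J(n,2)$, $J(6,3)$, $J(7,3)$, $J(8,4)$ and $\bar J(8,4)$. For weakly distance-regular digraphs over these graphs, see \cite{II}.

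Section 2 fixes notation and states the results that we quote. Section 3 isolates the properties of a central graph that we need. Section 4 treats Johnson and folded Johnson graphs, and Section 5 treats Grassmann graphs. The three theorems are deduced in Section 6.

\section{Preliminaries}

\subsection{Association schemes}

We identify a relation on a finite set with its $(0,1)$-matrix. An \emph{association scheme} on a finite set $V$ is a partition of $V\times V$ into relations such that the diagonal is a relation, the transpose of a relation is a relation, and the linear span of the relations is closed under matrix multiplication. This span is also closed under the entrywise product $\circ$. The scheme is \emph{commutative} if its matrices commute. See \cite{BI}.

\subsection{Distance-regular graphs}

We use the standard notation $k,a_i,b_i,c_i$ for a distance-regular graph $\Sigma$. The \emph{local graph} at $x$ is the subgraph induced on the neighbours of $x$. The facts below can be found in \cite[Sections 9.1 and 9.3]{BCN}.

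The Johnson graph $J(n,e)$ has the $e$-subsets of an $n$-set $X$ as vertices. We write $T+a$ for $T\cup\{a\}$, and $T-a$ for $T\setminus\{a\}$. The arcs are the pairs $(T+a,T+b)$ with $|T|=e-1$ and distinct $a,b\notin T$. We say that this arc \emph{exchanges} $a$ and $b$. The local graph is the $e\times(n-e)$ grid, with eigenvalues $-2$, $e-2$, $n-e-2$ and $n-2$. Identifying each vertex of $J(2e,e)$ with its complement gives the folded Johnson graph $\bar J(2e,e)$.

The Grassmann graph $J_q(n,e)$ has the $e$-subspaces of $\F_q^n$ as vertices. Two of them are adjacent if they meet in dimension $e-1$. It has $c_2=(q+1)^2$. Adjacent vertices $x,y$ lie in a unique \emph{pencil}
\[
L(x,y)=\{z\mid x\cap y\subset z\subset x+y,\ \dim z=e\},
\]
which is a clique of size $q+1$. Put $[j]=(q^j-1)/(q-1)$. The local graph at $x$ is the $q$-clique extension of the $[e]\times[n-e]$ grid. Its $q$-cliques in this description are the pencils through $x$, with $x$ removed.

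We record some elementary facts. A function $h$ on the $2$-subsets of a set is \emph{additive} if $h(ab)=g(a)+g(b)$ for some function $g$.

\begin{lemma}\label{elem}
Let $Y$ be a finite set with $|Y|\ge4$, and let $f:Y\to\mathbb R$.
\begin{enumerate}
\item If $f(a)+f(b)=0$ for all distinct $a,b$, then $f=0$.
\item Either $f$ is constant outside one point, or there are distinct $a,a',b,b'$ with $f(a)<f(a')$ and $f(b)<f(b')$.
\item A function $h$ on the $2$-subsets of $Y$ is additive if and only if $h(ab)+h(cd)=h(ac)+h(bd)$ for all distinct $a,b,c,d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), consider three points. For (ii), join two points if $f$ differs on them. This graph is complete multipartite. If it has no two disjoint edges, it is a star or has no edges. For (iii), the identity makes $g(a)=\frac12(h(ab)+h(ac)-h(bc))$ independent of $b$ and $c$, and then $h(ab)=g(a)+g(b)$. The converse is clear.
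\end{proof}

\begin{lemma}[Kantor \cite{K2}]\label{kantor}
Let $0<s<t$ and $s+t\le N$. If a real function on the $s$-subspaces of $\F_q^N$ has the same sum over the $s$-subspaces of every $t$-subspace, then it is constant.
\end{lemma}

\begin{lemma}[Hales and Jewett \cite{HJ}]\label{hj}
For all positive integers $a,r$ there is an integer $H(a,r)$ with the following property. Let $|Y|=a$ and $l\ge H(a,r)$, and colour $Y^l$ with $r$ colours. Then there are words $w(t)\in Y^l$, $t\in Y$, all of one colour, and a nonempty set of coordinates, such that $w(t)$ equals $t$ on these coordinates and is independent of $t$ on the others.
\end{lemma}

\section{General results}

Let $\Sigma$ be a connected regular graph with adjacency matrix $A$. A real matrix is \emph{local} if it vanishes outside $\Sigma_1$. For a local matrix $M$, put $\Phi(M)=A\circ(MA)$.

Consider a partition of $\Sigma_1$ into classes, and let $\cL$ be the real span of the classes. We call the partition \emph{central} if
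\begin{itemize}
\item the transpose of each class is a class;
\item each class commutes with $A$;
\item $\Phi(\cL)\subseteq\cL$.
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\Sigma$ is central in an association scheme, then the relations contained in $\Sigma_1$ form a central partition.
\item A matrix that commutes with $A$ has constant row sums.
\item Let $M$ be a local matrix commuting with $A$. Then row $x$ of $\Phi(M)$ is obtained from row $x$ of $M$ by applying the adjacency matrix of the local graph at $x$. The same holds for column $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), $\Phi(M)$ is local and lies in the span of the relations. For (ii), the all-ones matrix $J$ is a polynomial in $A$. For (iii), the statement on rows is the definition of $\Phi$. The statement on columns follows from $\Phi(M)=A\circ(AM)$.
\end{proof}

\begin{prop}\label{c2}
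Let $\Sigma$ be distance-regular with $c_2=1$, valency at least $3$ and diameter at least $2$. Then a central partition has only one class.
\end{prop}
\begin{proof}
Write $R(x,y)$ for the class of the arc $(x,y)$. Let $y,z$ be non-adjacent neighbours of $x$. Comparing the $(y,z)$-entries of $MA$ and $AM$ for $M\in\cL$ gives $R(x,z)=R(x,y)^\top$. The local graph at $x$ is a disjoint union of $t\ge2$ cliques of size $a_1+1$. So $R(x,\cdot)$ is constant on each clique, and its values on different cliques are transposes of each other.

If $t\ge3$, these values all coincide. If $t=2$, then $a_1\ge1$, so each arc $(x,y)$ lies in a triangle $x,y,z$. Then
\[
R(x,y)=R(x,z)=R(z,x)^\top=R(z,y)^\top=R(y,z)=R(y,x).
\]
So every class is symmetric, and again $R(x,\cdot)$ is constant. By Lemma \ref{basic} (ii), every class occurs at $x$.
\end{proof}

\section{Johnson graphs and folded Johnson graphs}

In this section $\Sigma=J(n,e)$, where $e\ge3$, $n\ge2e$ and $n\ge e+5$. In particular $n\ge8$. For a local matrix $M$, write $m(T;a,b)$ for its $(T+a,T+b)$-entry.

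\subsection{Local matrices commuting with $A$}

A function $\gamma:X^3\to\mathbb R$ is \emph{alternating} if it changes sign whenever two arguments are swapped. For such a function, let $S_\gamma$ be the local matrix with entries
\begin{equation}\label{Sg}
s(T;a,b)=\sum_{c\notin T}\gamma(a,b,c)-\sum_{c\in T}\gamma(a,b,c).
\end{equation}
If $P_\pi$ is the matrix with $(x,\pi x)$-entries equal to $1$ and all others $0$, then
\[
S_\gamma=\sum_{\{a,b,c\}}\gamma(a,b,c)\bigl(P_{(a\,b\,c)}-P_{(a\,c\,b)}\bigr).
\]
Hence $S_\gamma$ is skew-symmetric and commutes with $A$.

\begin{lemma}\label{four}
Let $|Y|\ge7$, and let $f(c;a,b)$ be a real function of three distinct points of $Y$. Suppose that for all disjoint $2$-subsets $u=\{a_1,a_2\}$ and $v=\{b_1,b_2\}$,
\begin{equation}\label{level2}
\sum_{b\in v}\bigl(f(a_2;a_1,b)+f(a_1;a_2,b)\bigr)=\sum_{a\in u}\bigl(f(b_2;a,b_1)+f(b_1;a,b_2)\bigr).
\end{equation}
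Then $f(c;a,b)=K(a,b)+\gamma(a,b,c)$ for some function $K$ and some alternating function $\gamma$.
\end{lemma}
\begin{proof}
Write \eqref{level2} as $\sum_{b\in v}p(u,b)=\sum_{a\in u}r(a,v)$, and call this number $Q(u,v)$. For distinct $b,b',b''\notin u$ we have
\[
2p(u,b)=Q(u,bb')+Q(u,bb'')-Q(u,b'b'').
\]
So $p(\cdot,b)$ is additive on $Y\setminus\{b,b',b''\}$. Since $|Y|\ge7$, we can choose $b',b''$ outside any four given points of $Y\setminus\{b\}$. By Lemma \ref{elem} (iii), there is a function $K$ with $p(u,b)=\sum_{a\in u}K(a,b)$. In the same way, $r(a,v)=\sum_{b\in v}K'(a,b)$.

Now $K-K'$ has sum zero on every $u\times v$. Two applications of Lemma \ref{elem} (i) give $K=K'$. The formulas for $p$ and $r$ then say that $f(c;a,b)-K(a,b)$ changes sign when $c$ is swapped with $a$, and when $c$ is swapped with $b$. So it is alternating.
\end{proof}

\begin{prop}\label{commutant}
Let $M$ be a local matrix commuting with $A$.
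\begin{enumerate}
\item If $M$ is symmetric, then $m(T;a,b)=g(a)+g(b)$ for some $g:X\to\mathbb R$. If $n>2e$, then $g$ is constant.
\item If $M$ is skew-symmetric, then $M=S_\gamma$ for some alternating $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $|U|=e-2$. The equality of the $(U\cup u,U\cup v)$-entries of $MA$ and $AM$ is \eqref{level2} for $f(c;a,b)=m(U+c;a,b)$. Since $|X\setminus U|=n-e+2\ge7$, Lemma \ref{four} gives
\begin{equation}\label{KU}
m(U+c;a,b)=K_U(a,b)+\gamma_U(a,b,c),
\end{equation}
with $\gamma_U$ alternating.

(i) By \eqref{KU}, $2m(U+c;a,b)=K_U(a,b)+K_U(b,a)$ does not depend on $c$. Hence $m(T;a,b)=h(ab)$ does not depend on $T$. The sum of row $x$ is
\[
\sum_{a\in x}\sum_{b\ne a}h(ab)-2\sum_{\{a,b\}\subseteq x}h(ab),
\]
and it is constant by Lemma \ref{basic} (ii). Compare the rows $U+a+b$ and $U+c+d$ with the rows $U+a+c$ and $U+b+d$. This gives $h(ab)+h(cd)=h(ac)+h(bd)$, so $h(ab)=g(a)+g(b)$. The sum of row $x$ is now $(n-2e)\sum_{a\in x}g(a)+e\sum_{a\in X}g(a)$. So $g$ is constant if $n>2e$.

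(ii) We proceed in three steps.

\smallskip\noindent\textbf{Step 1.} \emph{There are functions $f_0,f$ with
\[
m(T;a,b)=f_0(a,b)+\sum_{c\in T}f(c;a,b).
\]}

Fix $U_0$ with $|U_0|=e-3$, and write $K_c$ for $K_{U_0+c}$. Let $x=U_0+a+c+d$ and $b\notin x$. For $i\in\{a,c,d\}$, let $\mu_i$ be the $(x,x-i+b)$-entry of $M$. By \eqref{KU}, $\mu_a+\mu_c=K_d(a,b)+K_d(c,b)$, and similarly for the other two pairs. Solving for $\mu_a$ gives
\begin{align*}
2m(U_0+c+d;a,b)={}&K_d(c,b)+K_c(d,b)\\
&+\bigl(K_c(a,b)-K_a(c,b)\bigr)+\bigl(K_d(a,b)-K_a(d,b)\bigr).
\end{align*}
Fix distinct $c,c',d,d'\notin U_0$. For $a,b$ among the remaining $n-e-1\ge4$ points, put
\begin{align*}
\delta(a,b)={}&m(U_0+c+d;a,b)-m(U_0+c'+d;a,b)\\
&-m(U_0+c+d';a,b)+m(U_0+c'+d';a,b).
\end{align*}
The two bracketed terms above cancel in $\delta(a,b)$, so $\delta(a,b)$ depends only on $b$. Since $\delta(a,b)=-\delta(b,a)$, Lemma \ref{elem} (i) gives $\delta=0$.

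Thus $m(U+c;a,b)-m(U+c';a,b)$ is unchanged when one point of $U$ is replaced, and so is independent of $U$. Choosing $U$ to avoid three given points shows that this difference has the form $f(c;a,b)-f(c';a,b)$. Then $m(T;a,b)-\sum_{c\in T}f(c;a,b)$ is independent of $T$.

\smallskip\noindent\textbf{Step 2.} \emph{For some alternating $\gamma$, the entries of $M-S_\gamma$ do not depend on $T$.}

Substitute Step 1 into the identity \eqref{level2} for $m(U+c;a,b)$. The terms $f_0(a,b)$ and $f(c;a,b)$ with $c\in U$ occur equally on both sides. So $f$ satisfies \eqref{level2} on $X$. By Lemma \ref{four}, we may write $f(c;a,b)=K(a,b)-2\gamma(a,b,c)$. Now compare with \eqref{Sg}.

\smallskip\noindent\textbf{Step 3.} \emph{We have $M=S_\gamma$.}

Let $L(a,b)=-L(b,a)$ be the entries of $M-S_\gamma$. This matrix commutes with $A$. Comparing the $(T+a,T+b)$-entries of the two products gives
\[
\sum_{c\notin T+a+b}\bigl(L(a,c)+L(b,c)\bigr)=\sum_{c\in T}\bigl(L(a,c)+L(b,c)\bigr).
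\]
As $T$ is arbitrary, $L(a,c)+L(b,c)$ is independent of $c$. Lemma \ref{elem} (i), applied to $a\mapsto L(a,c)-L(a,d)$, shows that $L(a,c)$ depends only on $a$. Since $L$ is skew, the same lemma gives $L=0$.
\end{proof}

\subsection{Central partitions}

Given an alternating $\gamma$, call a $3$-subset a \emph{block} if $\gamma$ is nonzero on it.

\begin{lemma}\label{blocks}
Suppose that each $2$-subset $\{a,b\}$ of $X$ is either \emph{active}, meaning that $s(T;a,b)=\pm1$ for all $T$, or \emph{inactive}, meaning that $s(T;a,b)=0$ for all $T$. Then the following hold, apart from at most one \emph{special} pair.
\begin{enumerate}
\item An active pair lies in exactly one block, and $\gamma=\pm1$ on that block.
\item An inactive pair lies in no block.
\end{enumerate}
If $\{y,z\}$ is special, there is $t\ne0$ such that $\gamma(y,z,a)=t$ for all $a\notin\{y,z\}$ with at most one exception. At the exception, $\gamma(y,z,a)=t\pm1$.
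\end{lemma}
\begin{proof}
Replacing $c\in T$ by $d\notin T+a+b$ adds $2(\gamma(a,b,c)-\gamma(a,b,d))$ to $s(T;a,b)$. So $\gamma(a,b,\cdot)$ is constant on $X\setminus\{a,b\}$ if $\{a,b\}$ is inactive. If $\{a,b\}$ is active, unequal values of this function differ by $1$. The second case of Lemma \ref{elem} (ii) would then give two values of $s(\cdot;a,b)$ differing by $4$. Hence there is always a number $t(a,b)=-t(b,a)$ such that $\gamma(a,b,c)=t(a,b)$ for all $c\ne a,b$ with at most one exception, where the two differ by $1$.

Call $\{a,b\}$ special if $t(a,b)\ne0$. All other pairs satisfy (i) and (ii). It remains to show that there is at most one special pair.

Fix $b$. We have $\gamma(a,b,c)+\gamma(c,b,a)=0$. So $t(a,b)+t(c,b)=0$ unless $c$ is the exception for $\{a,b\}$ or $a$ is the exception for $\{c,b\}$. Thus at most $n-1$ pairs $\{a,c\}$ have $t(a,b)+t(c,b)\ne0$. Suppose that exactly $j$ of the $n-1$ numbers $t(a,b)$ are nonzero. Counting pairs with one nonzero member, and pairs with two members of the same sign, gives at least
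\[
j(n-1-j)+\lfloor (j-1)^2/4\rfloor
\]
such pairs. For $j\ge2$ and $n\ge8$ this exceeds $n-1$. So special pairs are disjoint.

Suppose $\{y,z\}$ and $\{y',z'\}$ are both special. After renaming, $\{y,z,y'\}$ and $\{y',z',y\}$ are blocks. The pair $\{y,y'\}$ is not special and lies in both, a contradiction.
\end{proof}

For $p\in X$, let $E_p$ be the set of arcs that exchange $p$ with another point.

\begin{prop}\label{johnson}
A central partition of $J(n,e)$ has one class, or else $n=2e$ and its classes are $E_p$ and $\Sigma_1\setminus E_p$ for some $p$.
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{The sets $R\cup R^\top$, for $R$ a class, form one of the two stated partitions.}

By Proposition \ref{commutant} (i), the matrix of $R\cup R^\top$ has entries $g(a)+g(b)\in\{0,1\}$. The second case of Lemma \ref{elem} (ii) would give three different sums. So $g$ is constant outside one point $p$. Hence $R\cup R^\top=\Sigma_1$, or $n=2e$ and $R\cup R^\top$ is $E_p$ or its complement. Two sets of these kinds meet unless they are complementary.

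\smallskip
It remains to show that every class is symmetric. Suppose $R\ne R^\top$. By Proposition \ref{commutant} (ii), $R-R^\top=S_\gamma$ for some $\gamma$. By Step 1, Lemma \ref{blocks} applies.

\smallskip\noindent\textbf{Step 2.} \emph{The set $R\cup R^\top$ is not of the form $E_p$.}

Otherwise the active pairs are exactly those containing $p$. If there is no special pair, take any block. If $\{y,z\}$ is special, take a block $\{y,z,a\}$ with $a\ne p$. In either case the block contains a non-special pair avoiding $p$. This pair is inactive, contrary to Lemma \ref{blocks} (ii).

\smallskip\noindent\textbf{Step 3.} \emph{A contradiction.}

By Steps 1 and 2, $R$ and $R^\top$ are the only non-symmetric classes. The matrix $\Phi(S_\gamma)$ is skew-symmetric and lies in $\cL$, so $\Phi(S_\gamma)=\eta S_\gamma$ for some $\eta$. By Lemma \ref{basic} (iii), $\eta$ is an eigenvalue of the local graph. Thus
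\begin{equation}\label{eta}
\eta+2\in\{0,e,n-e,n\}.
\end{equation}

Put $\kappa(a,b)=\sum_{c\in X}\gamma(a,b,c)$ and $x=T+a$. Since $\gamma$ is alternating, \eqref{Sg} gives
\[
\sum_{d\notin x}s(T;a,d)=\sum_{c\in T}\kappa(a,c),\qquad
\sum_{c\in x}s(x-c;c,b)=\sum_{c\in x}\kappa(c,b).
\]
The two left sides add up to the $(T+a,T+b)$-entry of $\Phi(S_\gamma)+2S_\gamma$. Hence
\begin{equation}\label{key}
(\eta+2)\,s(T;a,b)=\kappa(a,b)+\sum_{c\in T}\bigl(\kappa(a,c)+\kappa(c,b)\bigr).
\end{equation}

The active pairs are all pairs, or all pairs avoiding one point. So we can choose an active pair $\{a,b\}$ disjoint from the special pair, if there is one. By Lemma \ref{blocks}, $\kappa(a,b)=\pm1$, and all values of $\kappa$ in \eqref{key} lie in $\{0,\pm1\}$.

Let $\{a,b,c_0\}$ be the block on $\{a,b\}$. Take $T$ containing $c_0$, and replace $c_0$ by another point. This changes $s(T;a,b)$ by $2$ and the right side of \eqref{key} by at most $4$. So $|\eta+2|\le2$. Since $e\ge3$, \eqref{eta} gives $\eta+2=0$. Now \eqref{key} shows that $\kappa(a,c)+\kappa(c,b)$ is an integer independent of $c$. Therefore $e-1$ divides $\kappa(a,b)=\pm1$, which is impossible.
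\end{proof}

\begin{lemma}\label{lift}
Let $e\ge5$. A central partition of $\bar J(2e,e)$ lifts to a central partition of $J(2e,e)$.
\end{lemma}
\begin{proof}
Give each arc of $J(2e,e)$ the class of its image. Use bars for images in the folded graph, and let $M$ be the lift of a local matrix $\bar M$. Suppose $x,y$ are at distance at most $2$. Then $x$ is at distance at least $e-2\ge3$ from the complement of $y$. Hence
\[
(MA)_{xy}=(\bar M\bar A)_{\bar x\bar y},\qquad (AM)_{xy}=(\bar A\bar M)_{\bar x\bar y}.
\]
All other entries of $MA$ and $AM$ vanish. So the three defining properties pass to the lift.
\end{proof}

\section{Grassmann graphs}

In this section $\Sigma=J_q(n,e)$ with $n\ge2e\ge4$, and $\cL$ is the span of a central partition. The plan is to show that every class is regular on every pencil, and then to rule out this regularity by a Ramsey argument.

\subsection{Regularity on pencils}

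\begin{lemma}\label{average}
Let $M\in\cL$. For $(x,y)\in\Sigma_1$, put
\[
\widehat M_{xy}=\frac1q\sum_{z\in L(x,y)}M_{xz}.
\]
Then the local matrix $\widehat M$ lies in $\cL$, and $\widehat M_{xy}=\frac1q\sum_{z\in L(x,y)}M_{zy}$. Moreover, $\widehat M_{xy}$ depends only on $L(x,y)$. If $\widehat M=0$, then $\Phi(M)=-M$.
\end{lemma}
\begin{proof}
Let $\Delta$ and $G$ be the adjacency matrices of the local graph and of the $[e]\times[n-e]$ grid. Then $\Delta+I=(G+I)\otimes J_q$, where $J_q$ is the all-ones matrix of order $q$. The eigenvalues of $G+I$ are $-1$, $[e]-1$, $[n-e]-1$ and $[e]+[n-e]-1$, and none is zero. So the kernel of $\Delta+I$ consists of the functions with sum zero on each $q$-clique. The averaging operator $I\otimes J_q/q$ is the orthogonal projection along this kernel, and hence equals $\omega(\Delta)$ for some polynomial $\omega$.

By Lemma \ref{basic} (iii) for rows, $\widehat M=\omega(\Phi)(M)\in\cL$. The statement for columns gives the second formula. So on a fixed pencil, $\widehat M_{xy}$ depends only on $x$ and also only on $y$. A pencil has at least three vertices, so $\widehat M$ is constant on its arcs. The last assertion follows from the description of the kernel.
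\end{proof}

For the rest of this section put $N=n-e+2$, and assume $N\ge8$. Fix an $(e-2)$-subspace $U$. The vertices containing $U$ are the lines of the projective space $\mathbb P$ of the $N$-dimensional space $\F_q^n/U$. Two lines are adjacent if they meet. A pencil consists of the lines through a point in a plane. We write $ab$ for the line through the points $a$ and $b$.

\begin{lemma}\label{kernel}
Let $M\in\cL$. There is a real function $K$ on the ordered pairs of distinct points of $\mathbb P$ such that
\begin{align}
\sum_{a\in x}M_{x,ab}&=\sum_{a\in x}K(a,b)&&\text{for each line $x$ and point $b\notin x$},\label{K1}\\
\sum_{b\in y}M_{ab,y}&=\sum_{b\in y}K(a,b)&&\text{for each line $y$ and point $a\notin y$}.\label{K2}
\end{align}
\end{lemma}
\begin{proof}
Denote the left sides by $p(x,b)$ and $r(a,y)$. The common neighbours in $\Sigma$ of two skew lines $x,y$ are the lines $ab$ with $a\in x$ and $b\in y$. So $MA=AM$ gives
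\begin{equation}\label{skew}
\sum_{b\in y}p(x,b)=\sum_{a\in x}r(a,y).
\end{equation}
Call this number $Q(x,y)$.

The line--point incidence matrix of a plane $\rho$ is invertible. Let $w_\rho(a,x)$ be the entries of its inverse. For disjoint planes $\rho\ni a$ and $\sigma\ni b$, put
\[
K_{\rho,\sigma}(a,b)=\sum_{x\subset\rho}\sum_{y\subset\sigma}w_\rho(a,x)\,w_\sigma(b,y)\,Q(x,y).
\]
The two expressions for $Q$ give
\begin{equation}\label{two}
K_{\rho,\sigma}(a,b)=\sum_{x\subset\rho}w_\rho(a,x)\,p(x,b)=\sum_{y\subset\sigma}w_\sigma(b,y)\,r(a,y).
\end{equation}
So this number is unchanged if we replace one of the two planes and keep the other.

Let $\sigma,\sigma'$ be planes through $b$ that miss $a$. Together with $a$ they span a subspace of vector dimension at most $6$. Since $N\ge8$, some plane meets this subspace only in $a$, and so is disjoint from both $\sigma$ and $\sigma'$. Hence $K(a,b)=K_{\rho,\sigma}(a,b)$ is independent of both planes.

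Given $b\notin x$, choose disjoint planes $\rho\supset x$ and $\sigma\ni b$. Summing the first expression in \eqref{two} over $a\in x$ gives \eqref{K1}. The proof of \eqref{K2} is symmetric.
\end{proof}

\begin{prop}\label{pencil}
If $M\in\cL$ is constant on the arcs of each pencil, then $M$ is a multiple of $A$.
\end{prop}
\begin{proof}
The set of arcs on which $M$ takes a given value is a union of classes and a union of arc sets of pencils. So we may assume that $M$ is a $(0,1)$-matrix. Let $g(c,\pi)$ be its value on the pencil of $\mathbb P$ with point $c$ and plane $\pi$. For a function $\phi$ on points and a subspace $Z$, write $\phi(Z)=\sum_{c\in Z}\phi(c)$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $g(c,\pi)=\phi(c)+\psi(\pi)$ for some functions $\phi,\psi$.}

Let $b\in\pi$. By \eqref{K1}, the function $h(a)=g(a,\pi)-K(a,b)$ on $\pi\setminus\{b\}$ has sum zero on every line of $\pi$ that misses $b$. Adding over the $q$ such lines through $a$ gives
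\[
q\,h(a)+\sum_{a'\in\pi\setminus ab}h(a')=0.
\]
So $h(a)$ depends only on the line $ab$.

Now let $a,a'$ be distinct points, and fix a third point $b$ on $aa'$. For every plane $\pi$ through $aa'$,
\[
g(a,\pi)-g(a',\pi)=K(a,b)-K(a',b).
\]
The left side is therefore independent of $\pi$. Any three points lie in a plane, so it has the form $\phi(a)-\phi(a')$.

\smallskip\noindent\textbf{Step 2.} \emph{We have $g(c,\pi)=\phi(c)-\phi(\pi)/q+C$ for some constant $C$.}

Let $x,y$ be skew lines spanning a solid $W$. By Step 1, the left side of \eqref{skew} is $q+1$ times
\[
\phi(x)+\sum_{x\subset\pi\subset W}\psi(\pi),
\]
and the right side is the same expression in $y$. The lines of $W$ are connected under skewness, so this expression is the same for all lines of $W$.

Put $\chi(\pi)=\psi(\pi)+\phi(\pi)/q$. Since $\sum_{x\subset\pi\subset W}\phi(\pi)=q\phi(x)+\phi(W)$, the sum $\sum_{x\subset\pi\subset W}\chi(\pi)$ is independent of $x$. By Lemma \ref{kantor} in the dual of $W$, $\chi$ is constant on the planes of $W$. As $W$ is arbitrary, $\chi$ is constant.

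\smallskip\noindent\textbf{Step 3.} \emph{The function $g$ is constant.}

Otherwise $\phi$ is not constant. Any two points lie in a plane, so unequal values of $\phi$ differ by $1$. After adding a constant to $\phi$ and changing $C$, we may assume that $\phi$ is the characteristic function of a nonempty proper set $\Omega$.

If a plane $\pi$ meets both $\Omega$ and its complement, then $g(\cdot,\pi)=\phi$ on $\pi$. So $|\pi\cap\Omega|=qC$, and in particular $C>0$. By Lemma \ref{kantor}, not every plane is of this kind. Replacing $M$ by $A-M$ and $\Omega$ by its complement if necessary, we may assume that some plane misses $\Omega$. On that plane $g=C$, so $C=1$. A plane inside $\Omega$ would give $g=2-(q^2+q+1)/q<0$. Thus every plane meets $\Omega$ in $0$ or $q$ points.

Let a line meet $\Omega$ in $j\ge1$ points. Counting over the planes through it gives $|\Omega|=j+[N-2](q-j)$. So $j$ is the same for all such lines. Now count over the lines through a point of $\Omega$ in one plane. This gives $q=1+(q+1)(j-1)$, which is impossible.

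\smallskip
Thus $M$ is constant on the pencils whose vertices contain $U$, for every $U$. Every pencil arises for some $U$. If $\dim(U+U')=e-1$, then $U$ and $U'$ share a pencil. The $(e-2)$-subspaces are connected under this relation, so $M$ is constant on $\Sigma_1$.
\end{proof}

\subsection{Central partitions}

With $H$ as in Lemma \ref{hj}, put
\[
N_0(q)=\max\bigl\{8,\ 2+H\bigl(q^2,(2q^3+1)^{q(q+1)}\bigr)\bigr\}.
\]

\begin{prop}\label{grassmann}
If $n-e+2\ge N_0(q)$, then a central partition of $J_q(n,e)$ has only one class.
\end{prop}
\begin{proof}
Suppose that $R$ is a class with $R\ne\Sigma_1$. By Lemma \ref{average} and Proposition \ref{pencil}, $R$ has the same in-degree and out-degree $d$ at every vertex of every pencil, and $0<d<q$. Put $M=R-\frac dqA$. On each pencil, $M$ has zero row and column sums, and the sum of the squares of its entries is
\[
\nu=(q+1)d(q-d)/q,\qquad\text{where } 0<\nu\le q^2.
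\]
Let $K$ be given by Lemma \ref{kernel}, and put $K(a,a)=0$.

\smallskip\noindent\textbf{Step 1.} \emph{On each line of $\mathbb P$, $K$ has zero row and column sums.}

Let $b$ be a point of a plane $\pi$. Add \eqref{K1} over the lines $x\subset\pi$ that miss $b$. The left side becomes the sum of the $M_{xy}$ over lines $y\ni b$ and $x\not\ni b$ of $\pi$. For fixed $y$, this is a sum of column sums over the pencils at the points of $y\setminus\{b\}$, so it vanishes. The right side becomes $q\sum_{a\in\pi}K(a,b)$.

So the function $\ell\mapsto\sum_{a\in\ell}K(a,b)$, on the lines through $b$, has sum zero in every plane through $b$. By Lemma \ref{kantor} in the quotient by $b$, it is zero. The row sums are treated in the same way using \eqref{K2}.

\smallskip\noindent\textbf{Step 2.} \emph{For distinct lines $x,y$ meeting in $c$, and for every line $\ell$,}
\begin{equation}\label{radon}
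qM_{xy}=\sum_{a\in x\setminus\{c\}}\ \sum_{b\in y\setminus\{c\}}K(a,b),
\qquad \sum_{a,b\in\ell}K(a,b)^2=\nu.
\end{equation}
\emph{Moreover, $K$ takes at most $2q^3+1$ values.}

Let $B$ be the line--point incidence matrix of a plane $\pi$. Let $M_\pi$ and $K_\pi$ be the restrictions of $M$ and $K$ to its lines and points. We claim that $M_\pi B=BK_\pi$. At an entry $(x,b)$ with $b\notin x$, this is \eqref{K1}. If $b\in x$, both sides vanish, by the choice of $M$ and Step 1.

We have $BB^\top=B^\top B=qI+J$, and $M_\pi$ and $K_\pi$ have zero row and column sums. Hence
\[
qM_\pi=BK_\pi B^\top,\qquad qK_\pi=B^\top M_\pi B.
\]
The first equation and Step 1 give the first formula in \eqref{radon}. The first equation also gives ${\rm tr}(M_\pi M_\pi^\top)={\rm tr}(K_\pi K_\pi^\top)$. The plane has $q^2+q+1$ pencils, so
\[
\sum_{\ell\subset\pi}\ \sum_{a,b\in\ell}K(a,b)^2=(q^2+q+1)\nu.
\]
This holds for every plane. Lemma \ref{kantor} with $(s,t)=(2,3)$ now gives the second formula in \eqref{radon}. In particular $|K(a,b)|\le q$. Finally, $qM$ is integral, so $qK_\pi=B^\top M_\pi B$ shows that $q^2K$ is integral.

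\smallskip\noindent\textbf{Step 3.} \emph{A contradiction.}

Identify $\F_q^n/U$ with $\F_q^2\oplus\F_q^{N-2}$. A word $w=(w_1,\dots,w_{N-2})$ over the alphabet $\F_q^2$ defines an injective linear map
\[
\lambda_w:\F_q^2\to\F_q^N,\qquad v\mapsto(v,\ w_1\cdot v,\ \dots,\ w_{N-2}\cdot v).
\]
Colour $w$ by the function $(\xi,\zeta)\mapsto K(\lambda_w\xi,\lambda_w\zeta)$ on the $q(q+1)$ ordered pairs of distinct points of the projective line. By Step 2 there are at most $(2q^3+1)^{q(q+1)}$ colours. So Lemma \ref{hj} gives words $w(t)$, $t\in\F_q^2$, all of one colour.

Let $\mathbf c\in\F_q^N$ be the characteristic vector of the variable coordinates, and put $\lambda=\lambda_{w(0)}$. Then
\[
\lambda_{w(t)}(v)=\lambda(v)+(t\cdot v)\,\mathbf c.
\]
The point $c=\langle\mathbf c\rangle$ is not on the line $\ell=\lambda(\F_q^2)$. For distinct $\xi,\zeta$, let $x$ and $y$ be the lines joining $c$ to $\lambda\xi$ and $\lambda\zeta$. As $t$ runs through $\F_q^2$, the pair $(\lambda_{w(t)}\xi,\lambda_{w(t)}\zeta)$ runs once through $(x\setminus\{c\})\times(y\setminus\{c\})$. So the $q^2$ terms in the first formula of \eqref{radon} are equal, and
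\[
M_{xy}=q\,K(\lambda\xi,\lambda\zeta).
\]
Square this and sum over $\xi\ne\zeta$. The left side is a sum over the arcs of one pencil, so it equals $\nu$. By \eqref{radon}, the right side equals $q^2\nu$. This is impossible, since $\nu>0$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{wdr} and \ref{normal}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic} (i), the relations inside $\Sigma_1$ form a central partition. In (i) and (ii) the hypotheses imply $n\ge e+5$. So these parts follow from Proposition \ref{johnson} and Lemma \ref{lift}. For (iii), take $n_0(q)=2N_0(q)$. Then $n-e+2>n/2\ge N_0(q)$, and Proposition \ref{grassmann} applies. Part (iv) is Proposition \ref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wdr}]
Let $\Gamma$ be a commutative weakly distance-regular digraph with underlying graph $\Sigma$. Then $\Sigma_1$ is the union of the relations $\Gamma_{1,r}$ and $\Gamma_{r,1}$, so $\Sigma$ is central in the scheme of $\Gamma$. As $\Gamma$ is not a graph, one of these relations is non-symmetric. Theorem \ref{main} excludes this, which proves (i).

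For (ii), suppose that $\Gamma$ is an orientation of $\Sigma=J_q(n,e)$. Let $P$ be its adjacency matrix, and put $S=P-P^\top$. By Lemma \ref{average}, which holds for all $n\ge2e\ge4$, the matrix $\widehat S$ is both symmetric and skew-symmetric. So $\widehat S=0$ and $\Phi(S)=-S$. Since a sum of $q$ signs vanishes, $q$ is even. Hence $c_2=(q+1)^2$ is odd.

Fix a vertex $x$. For $y$ at distance $2$ from $x$, put
\[
u=(P^2)_{xy},\qquad v=(P^2)_{yx},\qquad w=(PP^\top)_{xy}=(P^\top P)_{xy}.
\]
Then
\[
u+v+2w=c_2,\qquad (SA)_{xy}=u-v,\qquad (S^2)_{xy}=u+v-2w.
\]
If $u,v>0$, then $(x,y)$ lies in the symmetric relation $\Gamma_{2,2}$. This gives $u=v$, and $c_2$ is even. So $uv=0$ for every such $y$.

Row $x$ of $S^2$ has sum zero, and its diagonal entry is $-k$. Its entries at the neighbours of $x$ add up to $\sum_zS_{xz}(SA)_{zx}=k$. So the mean of $u+v-2w$ over $y$ is zero. Therefore the mean of $u+v$ is $c_2/2$.

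Let $s$ be row $x$ of $S$, and let $A_2$ be the matrix of $\Sigma_2$. We have $ss^\top=k$ and $sAs^\top=-k$. The entries of $s$ add up to zero, so $sA_2s^\top=0$. From $A^2=kI+a_1A+c_2A_2$ we get
\[
\sum_y(SA)_{xy}^2=k(k-a_1).
\]
The vertex $x$ contributes $0$ and its neighbours contribute $k$. So the $kb_1/c_2$ vertices at distance $2$ contribute $kb_1$, and the mean of $(u-v)^2$ is $c_2$.

Since $uv=0$, this is also the mean of $(u+v)^2$, which is at least $(c_2/2)^2$. Hence $c_2\le4$, contrary to $c_2\ge9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
An orientation with matrix $P$ is normal if and only if $P-P^\top$ commutes with $A=P+P^\top$. By Proposition \ref{commutant} (ii), normal orientations therefore correspond to the matrices $S_\gamma$ for which every pair is active.

Suppose that such a $\gamma$ is given, and apply Lemma \ref{blocks}. If there is no special pair, the blocks form a Steiner triple system on $X$. Then $n\equiv1,3\pmod6$.

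Suppose $\{y,z\}$ is special, with $t$ as in the lemma. Every block contains a non-special pair, so $t=\pm1$. If there is an exceptional point $w$, then $\gamma(y,z,w)\in\{0,2t\}$, and hence $\gamma(y,z,w)=0$. The block on $\{w,y\}$ is then $\{w,y,a\}$ with $a\ne z$. But $\{a,y\}$ also lies in the block $\{y,z,a\}$, a contradiction. So there is no exceptional point, and \eqref{Sg} gives $s(T;y,z)=(n-2e)t$. Thus $n=2e+1$. The blocks avoiding $y$ and $z$ form a Steiner triple system on the other $n-2$ points.

Conversely, recall that a Steiner triple system on $m$ points exists whenever $m\equiv1,3\pmod6$ \cite{Ki}. If $n\equiv1,3\pmod6$, take such a system on $X$. Choose a cyclic order on each block, and let $\gamma$ be the corresponding sign on blocks and $0$ elsewhere. By \eqref{Sg}, every pair is active.

In the remaining case, $n=2e+1\equiv5\pmod6$. Carry out the same construction on $X\setminus\{y,z\}$. Extend $\gamma$ by putting $\gamma(y,z,a)=1$ for all $a\notin\{y,z\}$, and $\gamma=0$ on triples containing just one of $y,z$. Every pair other than $\{y,z\}$ lies in exactly one block, and $s(T;y,z)=n-2e=1$. So again every pair is active.
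\end{proof}

\end{document}
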